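# A Short Proof of Universality for SLE(4)

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a new proof of Miller's theorem that the chordal zero-height contour of the Ginzburg–Landau $\nabla\phi$ model converges to SLE(4) for a suitable boundary height. In place of the height gap lemma, we use a percolation argument to show that the contour cannot leave the level line of the limiting Gaussian free field. The argument also identifies the boundary height.

## 1. Introduction

Critical planar lattice models are expected to forget their microscopic definition in the scaling limit. For contours of random surfaces this is a theorem. Schramm and Sheffield [SS09] proved that the zero contour of the discrete Gaussian free field converges to SLE(4), and Miller [M10] extended this to symmetric, uniformly convex gradient potentials.

Both proofs rest on the *height gap lemma*, which says that the conditional mean of the field is asymptotically constant along each side of the contour. Proving it requires the local limit of the contour as seen from a random walk, and hence a separation lemma, hook-up estimates, a multiscale coupling, and control of the field conditioned on long strings of signs. The recent work [O26] on Lipschitz surfaces also takes this route.

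The purpose of this article is to prove Miller's theorem without any of these steps.

### 1.1. Main Results

Let $D\subset\mathbf C$ be a bounded Jordan domain with smooth boundary, let $x,y\in\partial D$ be distinct, and let $D_n=D\cap\frac1n\mathbf Z^2$. Let $\mathcal V\in C^2(\mathbf R)$ be even, with $0<a_{\mathcal V}\le\mathcal V''\le A_{\mathcal V}<\infty$ and $\mathcal V''$ Lipschitz. The Ginzburg–Landau (GL) model $h_n$ on $D_n$ has density proportional to $\exp(-\sum_e\mathcal V(\nabla h(e)))$.

Split $\partial D_n$ at the sites closest to $x$ and $y$ into the clockwise arc $\partial^n_+$ and its complement $\partial_-^n$. Let $\gamma^n$ be the dual path from $x$ to $y$ with positive heights on its left and negative heights on its right. Ambiguous faces are resolved by the turning rule of [M10], which amounts to adding one fixed diagonal to every face.

**Theorem 1.1.** *There is $\lambda\in(0,\infty)$, depending only on $\mathcal V$, with the following property. If $h_n=\pm\lambda$ on $\partial^n_\pm$, then $\gamma^n$ converges in law, uniformly up to reparameterization, to SLE(4) from $x$ to $y$ in $D$.*

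We find $\lambda=\sqrt{\pi/(8\bar a)}$, where $\bar a^{-1}(-\Delta)^{-1}$ is the covariance of the limiting field.

### 1.2. Overview of SLE and Level Lines

SLE(4) is the Loewner chain driven by twice a Brownian motion. Normalize the Gaussian free field (GFF) to have covariance $(-\Delta)^{-1}$, and put $\lambda=\sqrt{\pi/8}$. Let $h$ be a GFF with piecewise constant boundary values in a simply connected domain, and fix a starting point and a target on the boundary. We use the following facts from [SS13] and [WW17, Theorems 1.1.1–1.1.3, 1.1.6].

**(L1)** For each $s\in\mathbf R$ there is a simple continuous curve $\eta$ determined by $h$, the *level line of height $s$*. At any stopping time it is a local set: given the curve so far, $h$ is a GFF in the complement, with values $s+\lambda$ on the left of the curve and $s-\lambda$ on its right. The conditional means are bounded continuous martingales whose covariation is the decrease of the Green's function.

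The curve is an SLE$(4;\underline\rho)$ with force points at the jumps of the boundary data, and it is SLE(4) when the data are $s\pm\lambda$. It reaches its target if the data are $>s-\lambda$ on the left arc and $<s+\lambda$ on the right arc. Otherwise it may stop on an arc where this fails. It avoids left arcs with data $\ge s+\lambda$ and right arcs with data $\le s-\lambda$.

**(L2)** If $\eta$ reaches its target, its reversal is the level line of $-h$ of height $-s$. Thus $\eta$ can be explored from both ends.

**(L3)** Up to its exit from an open set $V$, the curve is a function of $h|_V$. If two GFFs have the same boundary and boundary values near $\overline V$, then their restrictions to $V$ have equivalent laws and this function is the same for both (see also [MS16, ASW19]).

We also use [ShS12, Corollary 1.8].

**(L4)** If the driving functions of random simple chords, and those of their reversals, converge in law locally uniformly to that of SLE(4), then the chords converge in law to SLE(4) in the uniform topology.

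### 1.3. Strategy of Proof

We first take a subsequential limit of the field together with all of its negative paths. Call $b$ *repelling* if, in every domain with boundary value $b$, macroscopic negative paths stay away from the boundary. A level line has value $\lambda$ on its left, so the theorem reduces to showing that $\lambda$ is repelling.

Large values are repelling by a Peierls argument. Suppose that $b>\lambda$ is repelling. Then negative paths cannot cross level lines of height $b-\lambda$. It follows that a negative path from a boundary interval of length one travels distance $R$ with probability $O(1/R)$. This is exactly the borderline for a union bound over the boundary.

Since $b-\lambda>0$, the symmetry $h\mapsto-h$ shows that at each scale, with positive probability, the level line lets a path through but no negative path exists. This improves the exponent, so that $b-\varepsilon$ is repelling too.

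The improvement is an enhancement argument in the spirit of [AG91], and the device of improving an extremal constant recalls [GM21]. Section 3 combines the dynamic coupling of [FS97] with the homogenization idea of [NS97, GOS01]. Comparing boundary conditions up to a harmonic function is Miller's idea [M11]; we need only an approximate version, which we prove. Bounding conditional means after exploring a crossing is a familiar technique for the discrete GFF [DL18]. See [FX26] for the tightness of its bulk crossing heights, which is close to our Lemma 3.5. No result of [M10], [M11] or [SS09] is used.

### 1.4. Outline

Section 2 fixes notation. Section 3 contains the estimates specific to the GL model, and Section 4 constructs the limit of the negative paths. Section 5 shows that $\lambda$ is repelling. Section 6 completes the proof.

## 2. Setup and Notation

A *path* is a path in the triangulated lattice. We draw $\gamma^n$ as a simple curve through the midpoints of the edges it crosses, which moves it by $O(1/n)$. It is a chord of a polygonal Jordan domain $\widehat D_n$ whose marked boundary converges uniformly to that of $D$.

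For open $O$, let $O_n=O\cap\frac1n\mathbf Z^2$, and let $h_n^O$ be the GL model on $O_n$ with zero boundary values. Write $\langle f,g\rangle=n^{-2}\sum fg$. To *tilt* by $\rho$ is to weight the law by $e^{\langle h,\rho\rangle}$. The tilted law is invariant for the Langevin dynamics
$$dh_t(z)=n^2\sum_{w\sim z}\mathcal V'(h_t(w)-h_t(z))\,dt+\rho(z)\,dt+\sqrt2\,n\,dB_t(z).$$
These dynamics contract, so fields driven by the same noise have a jointly stationary version, the *stationary coupling*. The difference $u$ of a tilted and an untilted field solves
$$\partial_tu_t(z)=n^2\sum_{w\sim z}c_t(z,w)\,(u_t(w)-u_t(z))+\rho(z),\tag{2.1}$$
where $c_t(e)\in[a_{\mathcal V},A_{\mathcal V}]$ is an average of $\mathcal V''$ between the two gradients. Solutions are represented by the random walk with rates $n^2c_t$, run backward in time. We use four standard results.

**(G1)** [FS97] There is a unique shift-ergodic gradient Gibbs measure $\mu$ of slope zero. It is stationary for the dynamics.

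**(G2)** [BL76, DGI00] For any boundary values and tilt, and also for $\mu$, the variances and centered exponential moments of linear functionals are at most those of the corresponding discrete GFF multiplied by $a_{\mathcal V}^{-1/2}$.

**(G3)** [GOS01, DD05] Equation (2.1) satisfies the parabolic Harnack inequality. This has two consequences, for some $\alpha>0$.

- *Hölder estimate.* The oscillation of $u$ on a parabolic cylinder of radius $\theta r$ is at most $C\theta^\alpha$ times its oscillation at radius $r$, plus $Cr^2\|\rho\|_\infty$.
- *Beurling estimate.* Suppose a $*$-connected set of diameter at least $r$ lies within distance $s$ of the walk. Then the walk hits it within distance $r$ and time $r^2$ with probability at least $1-C(s/r)^\alpha$. Indeed, it closes a loop in each dyadic annulus with probability bounded below.

**(G4)** [ACDS18, BR18] A walk among space-time stationary, ergodic, uniformly elliptic conductances satisfies a quenched invariance principle with deterministic covariance.

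Finally, for a lattice function $f$ on a fixed bounded region, set
$$\|f\|_*=\sum_S\ell(S)^3\,|f_S|.$$
The sum is over dyadic squares of sites with side $\ell(S)=2^j/n\le1$, and $f_S$ is the average of $f$ over $S$. By (G2), $\mathbf E\|h-\mathbf Eh\|_*^2\le C$ for all the finite-volume fields below.

## 3. Dynamic Coupling

### 3.1. Pointwise Bounds

We begin by showing that averages of a solution of (2.1) control its values.

**Lemma 3.1.** *Let $u$ be defined at all sites and solve (2.1) on $\Lambda\times[0,1]$. Put $X=\|\rho\|_\infty+\int_0^1\|u_t\|_*\,dt$.*

*(a) If all sites of $B(z,r)$ lie in $\Lambda$ and $r^2\le t\le1$, then $|u_t(z)|\le Cr^{-5}X$.*

*(b) Let $\rho=0$ and $d\le1$, and suppose every $*$-component of $\Lambda^c$ has diameter at least $d$. Let $\Lambda'$ be a component of $\Lambda\cap B(w,d)$ such that $u\le0$ at all neighbors of $\Lambda'$ in $B(w,d)\setminus\Lambda$. Then*
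$$u_1(z)\le C(d)\operatorname{dist}(z,\Lambda^c)^\alpha X\qquad\text{for }z\in\Lambda'\cap B(w,d/2).$$

*Proof.* (a) Integrating (2.1) over a time interval of length $n^{-2}$ gives $|u|\le Cn^5X$ on $\Lambda$.

Let $\delta$ be the parabolic distance to the parabolic boundary of $B(z,r)\times[t-r^2,t]$. Choose a point maximizing $\delta^5|u|$, and let $v$ be the value of $u$ there. We must show that $\delta^5|v|\le CX$. We may assume that $n\delta$ and $|v|/\|\rho\|_\infty$ are large.

On the cylinder of radius $\delta/2$ at this point we have $|u|\le32|v|$. By the Hölder estimate, $|u-v|\le|v|/2$ on the cylinder of radius $\theta\delta$, for a fixed $\theta>0$. That cylinder contains a dyadic square of side comparable to $\delta$ for a time comparable to $\delta^2$. Hence $X\ge c\delta^5|v|$.

(b) Maximize $\delta^5u^+$ in the same way over $\Lambda'\times[1-d^2,1]$, with $\delta$ now taken relative to the cylinder over $B(w,d)$. By the Beurling estimate, a positive maximum is attained at distance at least $\theta\delta$ from $\Lambda^c$. So the maximum is at most $CX$ by (a). A second application of the Beurling estimate finishes the proof. ∎

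### 3.2. Homogenization

**Proposition 3.2.** *There is $\bar a>0$, depending only on $\mathcal V$, such that the following holds. Let $O$ be $D$, a disc, or the interior of a finite union of dyadic squares. Let $h_n$ be the GL model on $O_n$ with tilt $\rho\in C_c^\infty(O)$ and deterministic boundary values. Suppose its mean $m_n$ has $\sup_n\|m_n\|_*<\infty$. Then, in the stationary coupling,*
$$h_n-h_n^O-m_n\to0\quad\text{in probability, locally uniformly in }O.$$
*Moreover, $(m_n)$ is locally uniformly precompact, and its limits solve $-\bar a\Delta m=\rho$.*

*Proof.* *Step 1: compactness.* For $u_n=h_n-h_n^O$ we have $\mathbf EX^2\le C$. By Lemma 3.1(a) and the Hölder estimate, $u_n$ is tight for local uniform convergence on $O\times(0,1]$. Let $u$ be a subsequential limit. Its mean is the limit of $m_n$.

*Step 2: the equation.* Let $h^\infty$ be the dynamics started from $\mu$ and driven by the same noise. Normalize it by $\langle h_0^\infty,\chi\rangle=0$, for a bump function $\chi$ of mass one. By Gibbs integration by parts, the drift of $\langle h_t^\infty,\chi\rangle$ has second moment $\sum_e\mathbf E\mathcal V''(\nabla h^\infty(e))(\nabla\chi(e))^2\le C$. Together with (G2), this gives $\mathbf E\|h_t^\infty\|_*\le C$ for $t\le1$.

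Thus $h_n-h^\infty$ and $h_n^O-h^\infty$ also have tight local Hölder norms, and their nearest-neighbor increments tend to zero. Hence the conductances in the equation for $u_n$ equal $\mathcal V''(\nabla h_t^\infty(e))+o(1)$, locally uniformly.

On an interior cylinder, let $u_n'$ solve (2.1) with conductances $\mathcal V''(\nabla h^\infty_t(e))$ and the boundary values of $u_n$. The Dirichlet energy of $u_n$ there is tight by Caccioppoli's inequality. The energy inequality therefore gives $u_n-u_n'\to0$ in $L^2$.

The new conductances are stationary and ergodic, being a shift-covariant function of $\mu$ and independent noise. The covariance in (G4) is scalar by lattice symmetry. Applying (G4) to the walk representing $u_n'$, we obtain
$$\partial_tu=\bar a\Delta u+\rho.$$

*Step 3: the limit is deterministic.* The function $w=u-\mathbf Eu$ is stationary in time and solves the heat equation. By (G2), $\mathbf E\langle w_t,\varphi\rangle^2\le C\|\varphi\|^2_{H^{-1}(O)}$. The weak form of the equation therefore extends to test functions in $H_0^1(O)$.

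For a Dirichlet eigenfunction $\varphi$ with eigenvalue $\kappa$, it gives $\langle w_t,\varphi\rangle=e^{-\bar a\kappa(t-s)}\langle w_s,\varphi\rangle$. Stationarity forces both sides to vanish, so $w=0$. ∎

From now on we multiply all heights by $\sqrt{\bar a}$, so that $\bar a=1$. We take $\lambda=\sqrt{\pi/8}$.

**Corollary 3.3.** *The following hold, with errors that tend to zero in probability, locally uniformly.*

*(a) The field $h_n^O$ converges in law to the GFF in $O$. Tilting it by $\rho$ gives $h_n^O+(-\Delta_O)^{-1}\rho+o(1)$.*

*(b) The field of Theorem 1.1 is $h_n^D+m+o(1)$, where $m$ is the harmonic extension of $\pm\lambda$.*

*(c) Let $h_n$ be this field or $h_n^D$, and let $O\Subset D$. Given the heights outside $O_n$, the field in $O$ is $h_n^O+m_n+o(1)$. The conditional means $m_n$ are tight, with harmonic limits.*

*Proof.* In (a) and (b), the walk representation bounds the means, and the Beurling estimate identifies their limiting boundary values. Integrating the mean under the tilt $s\rho$ over $s\in[0,1]$ gives
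$$\log\mathbf Ee^{\langle h_n^O,\rho\rangle}\to\tfrac12\langle\rho,(-\Delta_O)^{-1}\rho\rangle.$$
This proves the convergence to the GFF, since (G2) gives tightness in a negative Sobolev space.

For (c), Jensen's inequality gives $\mathbf E\|m_n\|_*\le\mathbf E\|h_n\|_*\le C$. Apply Proposition 3.2 to each sequence of boundary values with $\|m_n\|_*$ bounded. ∎

### 3.3. Sign of the Mean

**Lemma 3.4.** *Reveal the heights of an untilted GL field $h$ by an adapted rule, and let $\Lambda$ be the unrevealed set. Let the point $w$ and the event $B$ be determined by the revealed heights. Suppose that on $B$:*

- *the $*$-components of $\Lambda^c$ have diameter at least $d$, and $\operatorname{dist}(w,\Lambda^c)\le r\le d/4$;*
- *all sites of $B(w,d)\setminus\Lambda$ adjacent to the component of $w$ in $\Lambda\cap B(w,d)$ are negative.*

*If $\xi_w$ is a probability density supported within $\frac12\operatorname{dist}(w,\Lambda^c)$ of $w$, then*
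$$\mathbf E[\mathbf 1_B\langle h,\xi_w\rangle]\le C(d)\,r^\alpha(1+\|\mathbf Eh\|_*).$$

*Proof.* Given the revealed heights, couple $h$ with the zero-boundary field on $\Lambda$, which is centered. Apply Lemma 3.1(b) to their difference. By (G2), $\mathbf EX\le C(1+\|\mathbf Eh\|_*)$. ∎

**Lemma 3.5.** *Consider the field in $B(z,r)$ with boundary value $K$. As $n\to\infty$, the probability of a negative path from $B(z,r/8)$ to $\partial B(z,r/4)$ has limit superior at most $\theta(K)$. Here $\theta$ does not depend on $z$ or $r$, and $\theta(K)\to0$ as $K\to\infty$.*

*Proof.* Scale so that $r=1$. The path crosses one of four fixed rectangles, say from left to right. Let $B$ be the event that this rectangle is crossed, and reveal the sites on and below its lowest negative crossing.

Descend the vertical midline from above. We find a point $w$, in a fixed finite grid, whose distance to the revealed set lies in $[s,2s]$. Lemma 3.4 applies with $d$ a quarter of the width. Together with (G2), it gives
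$$K\,\mathbf P[B]\le\mathbf E[\mathbf 1_B\langle h,\xi_w\rangle]+\mathbf E\max_{w'}|\langle h,\xi_{w'}\rangle-K|\le Cs^\alpha(1+K)+C(s),$$
where the maximum is over the grid. Let $K\to\infty$ and then $s\to0$. ∎

## 4. The Limit of the Negative Paths

For a lattice function $g$, let $\mathcal N(g)$ be the Hausdorff closure of the set of paths on which $g<0$. This is a point of a compact space, the space of closed sets of continua in a large disc. Pass to a subsequence along which
$$\big(h_n^D,\mathcal N(h_n^D),\mathcal N(-h_n^D)\big)\to(h,\mathcal N,\mathcal P)\quad\text{in law}.$$

A *continuum* will always mean an element of $\mathcal N$. By taking subpaths, we see that a continuum leaving an open set $O$ contains a continuum in $\overline O$ joining any given one of its points in $O$ to $\partial O$.

Let $\mathcal N_V$ be the set of continua contained in $V$. A *crossing event* $E$ asks for a continuum inside a given compact subset of $D$, its *support*, that meets two given closed sets. Put $k_E(h)=\mathbf P[E\mid h]$.

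**Proposition 4.1.**

*(a) Let $V_1,\dots,V_m\Subset D$ have disjoint closures. Given $h$, the sets $\mathcal N_{V_i}$ are independent. The conditional law of $\mathcal N_{V_i}$ depends only on $h$ in an arbitrary neighborhood of $\overline{V_i}$.*

*(b) If $f\in C_c^\infty(D)$ is nonnegative near the support of $E$, then $k_E(h+f)\le k_E(h)$ a.s.*

*(c) In some conformal chart, let $E$ be the vertical crossing of a rectangle and $E'$ the horizontal crossing of a strictly wider and shorter concentric one. Then $k_E(h)+k_{E'}(-h)\le1$ a.s.*

*(d) Let $H$ be the harmonic part of $h$ in $B(z,r)\Subset D$, and suppose $H\ge K+1$ on $B(z,r/2)$. Then, given $H$, a continuum joins $B(z,r/8)$ to the exterior of $B(z,r/4)$ with probability at most $\theta(K)$.*

*(e) For the field of Theorem 1.1, the limiting negative continua in compact subsets of $D$ have the same conditional law given the field.*

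*Proof.* Consider finite products $F$ of functionals $\max_{C\in\mathcal N}\varphi(C)$, where $\varphi\ge0$ is continuous and vanishes unless $C$ lies in a fixed compact subset of $O$. These products are continuous and determine the law of $\mathcal N_O$. Moreover $F(g):=F(\mathcal N(g))$ is decreasing in $g$.

Let $\chi\in C_c^\infty(O)$ be nonnegative and equal to one near that compact set. The relative entropy of $h_n^O\pm\varepsilon\chi$ with respect to $h_n^O$ is $O(\varepsilon^2)$. Indeed, the first-order term vanishes by integration by parts, and $\mathcal V''$ is bounded. By Pinsker's inequality, uniformly in $n$ and in deterministic $f$,
$$\mathbf E\big[F(h_n^O+f-\varepsilon\chi)-F(h_n^O+f+\varepsilon\chi)\big]\le C\varepsilon.\tag{4.1}$$
By monotonicity, the errors in Corollary 3.3 are therefore negligible for $F$.

Let $\Phi$ be a bounded Lipschitz function of finitely many smooth averages in $O$. By Corollary 3.3(c), the conditional expectation of $\Phi F$ given the heights outside $O_n$ is $\Psi_n(m_n)+o(1)$, where
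$$\Psi_n(f)=\mathbf E[(\Phi F)(h_n^O+f)].$$
The functions $\Psi_n$ are equicontinuous by (4.1). So in the limit, the law of $(h|_O,\mathcal N_O)$ given everything outside $\overline O$ depends only on the harmonic part of $h|_O$. That part is itself a function of $h|_O$, which proves (a). The same formula and Lemma 3.5 give (d).

Next, tilt $h_n^D$ by $-\Delta f$. In the limit this replaces the law of $h$ by that of $h+f$, and it does not change the conditional law of $\mathcal N$ given the field. By Corollary 3.3(a) and (4.1), $h_n^D+f$ has the same limit. This gives (b) and, with Corollary 3.3(b), also (e).

Finally, positive and negative paths cannot cross, and $(-h,\mathcal P)$ has the law of $(h,\mathcal N)$. This gives (c). ∎

Let $U\subset D$ be simply connected. On compact subsets of $U$, a GFF in $U$ with boundary values $u$ has a law equivalent to that of $h$. By (a), we can attach continua to it using the same conditional law. Call the resulting law $\mathbf P_{U,u}$. It has two properties that we use constantly.

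**Monotonicity.** By (b), the probability of a crossing event, or of a monotone limit of such events, decreases as $u$ increases.

**Markov property.** Let $U'$ be a simply connected component of the complement of a local set determined by the field. Condition on the local set, on the field off $U'$, and on the continua contained in $U\setminus U'$. The law in $U'$ is then $\mathbf P_{U',u'}$, where $u'$ denotes the new boundary values.

Indeed, by (a), given the field, those continua are independent of the continua in $U'$. Their conditional law depends only on the field arbitrarily close to $U\setminus U'$. The zero-boundary GFF in $U'$ has a trivial germ at the boundary, so the claim follows.

## 5. Repulsion from the Boundary

Call $b\in\mathbf R$ *repelling* if the following holds for every simply connected $U\subset D$, identified conformally with the unit disc. Under $\mathbf P_{U,b}$, almost surely, for every $d>0$ the continua of diameter at least $d$ stay a positive distance from the boundary.

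Any larger value is then repelling. By monotonicity and (L3), the property also localizes: for piecewise constant data, continua of diameter at least $d$ do not accumulate on an open arc where the data are at least $b$.

**Theorem 5.1.** *The value $\lambda$ is repelling.*

### 5.1. Large Boundary Values

**Lemma 5.2.** *All sufficiently large $b$ are repelling.*

*Proof.* Put $r_z=\frac12\operatorname{dist}(z,\partial U)$. Take a maximal $\kappa$-separated set of *sites* in the hyperbolic metric of $U$, with $\kappa$ so small that the $\kappa$-ball about $z$ lies in $B(z,r_z/8)$. Call $z$ *open* if a continuum joins $B(z,r_z/8)$ to the exterior of $B(z,r_z/4)$.

Consider $m$ sites whose discs $B(z,r_z)$ have disjoint closures. Let $H_z$ be the harmonic parts of the field in these discs, and set
$$Y=\sum_z\sup_{B(z,r_z/2)}|H_z-b|.$$
This is a seminorm of the centered field, and $\mathbf EY\le Cm$. Its value at $f\in H_0^1(U)$ is at most
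$$C\sum_z\Big(\int_{B(z,r_z)}|\nabla f|^2+r_z^{-2}f^2\Big)^{1/2}\le C\sqrt m\,\|\nabla f\|_2,$$
by Hardy's inequality in simply connected domains.

Gaussian concentration gives $\mathbf P[Y\ge bm/4]\le e^{-cb^2m}$ for large $b$. Off this event, at least half of the sites have $H_z\ge b/2$ on $B(z,r_z/2)$. By Proposition 4.1(a) and (d), all $m$ sites are open with probability at most
$$e^{-cb^2m}+\theta(b/2-1)^{m/2}.$$

A continuum of large hyperbolic diameter $\ell$ passing near a given site yields a self-avoiding chain of $c\ell$ open sites. There are at most $C^\ell$ such chains, and each contains $c'\ell$ sites with disjoint discs. For large $b$, such a continuum therefore exists with probability at most $Ce^{-2\ell}$.

There are $O(e^j)$ sites at hyperbolic distance about $j$ from the center. A continuum of diameter at least $d$ passing near one of them has hyperbolic diameter at least $j-C(d)$. The Borel–Cantelli lemma completes the proof. ∎

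### 5.2. Barriers

Fix a repelling value $b=\lambda+a$. Unless stated otherwise, *boundary values and heights in the rest of this section are recorded relative to $a$*. In these units $\lambda$ is repelling. Fix $\varepsilon\in(0,\lambda)$.

A *state of radius $r$* consists of a domain $U\subset D$ with a conformal or anticonformal chart onto $\mathbf H$, an interval $I\subset[-r,r]$ called the *source*, and piecewise constant boundary values $u$. We require
$$-\lambda\le u\le\lambda-\varepsilon\ \text{ on }I,\qquad\lambda-\varepsilon\le u\le\lambda\ \text{ off }I,\qquad u=\lambda-\varepsilon\ \text{ off }[-r,r].$$
The *mass* of the state is $N=\int_{\mathbf R}(\lambda-\varepsilon-u)$.

The *standard state of size $S$* has $u=-\lambda$ on $I=[-2S,2S]$ and $u=\lambda-\varepsilon$ elsewhere. Its mass is $SN_0$, where $N_0=4(2\lambda-\varepsilon)$.

Let $\mathrm{Arm}(R)$ be the event that, for some compact $I'\subset\operatorname{int}I$, every neighborhood of $I'$ is joined to $\{|z|=R\}$ by a continuum. Let $p(R)$ be the supremum of its probability over standard states of size one, with $p(R)=1$ for $R\le2$. Our aim is to show that $p(R)=o(1/R)$ when $a>0$ and $\varepsilon$ is small.

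The *barrier* $\eta$ of a state is the level line of height $0$ from the left end of $I$ to its right end. Let $\eta^-$ be the union of $\eta$ and the components on its right.

**Lemma 5.3.** *Almost surely, for every compact $I'\subset\operatorname{int}I$ and every $d>0$, each continuum of diameter at least $d$ that comes close enough to $I'$ lies in $\eta^-$.*

*Proof.* Condition on $\eta$, and let $\Omega$ be a component on its left. The boundary value of $\Omega$ along $\eta$ is $\lambda$, which is repelling. So no continuum meets both $\Omega$ and $\eta$.

Only finitely many $\Omega$ have diameter at least $d$. Any point of $\overline\Omega\cap I'$ lies in an open boundary arc of $\Omega$ with value $\lambda$. Thus continua of diameter at least $d$ inside these components do not accumulate on $I'$. ∎

Explore $\eta$ from one or both ends up to stopping times, and map the remaining domain back to $\mathbf H$ with the hydrodynamic normalization. Unless $\eta$ has finished or has cut the source off from $\infty$, we obtain a new state whose source lies between the two tips.

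The unexplored part of $\eta^-$ meets the explored curves only along the new source. So if the hull and the old source have radius $r'$, Lemma 5.3 shows that
$$\mathrm{Arm}(R)\text{ implies the event }\mathrm{Arm}(R-Cr')\text{ for the new state.}\tag{5.1}$$
Here the new source must be enlarged by an arbitrarily small amount, with $u$ lowered to $-\lambda$ on the added part. Monotonicity allows this, and it changes the mass arbitrarily little. We do so without further mention.

If $M_t$ is the conditional mean of the field, the mass is $N_t=\lim_{v\to\infty}\pi v\,(\lambda-\varepsilon-M_t(iv))$. By (L1), *along any level line, $N_t$ is a constant multiple of a Brownian motion in capacity time*.

**Lemma 5.4.** *For $R\ge2r$, the barrier reaches $\{|z|=R\}$ with probability at most $C(\lambda-M_0(2iR))\le C(\varepsilon+r/R)$.*

*Proof.* Run $\eta$ and its reversal until each first hits the semicircle. By planarity, either $\eta$ hits the left half or the reversal hits the right half. By (L2), it suffices to bound the probability of the first case.

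With probability at least $c$, a Brownian motion from $2iR$ enters the half-disc through its right half and stays inside until it hits $(-R,-R/2)$. It must then meet the explored curve, and it does so first on the side with value $-\lambda$. So the nonnegative martingale $\lambda-M_t(2iR)$ reaches $2c\lambda$. Doob's inequality gives the claim. ∎

**Lemma 5.5.** *In the original units, if every $b>b_0$ is repelling, then so is $b_0$.*

*Proof.* Take $b=b_0+\varepsilon$. The constant boundary value $b_0$ is then the state $u\equiv\lambda-\varepsilon$, with any arc as its source. By Lemmas 5.3 and 5.4, $\mathbf P[\mathrm{Arm}(R)]\le C\varepsilon$ for $R>2r$. The left side does not depend on $\varepsilon$, so it vanishes. Cover the boundary by short arcs. ∎

The next lemma turns any state into a standard one at almost no cost in mass. We interpret $p(v/0)$ as $0$ if $v>0$ and as $1$ otherwise.

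**Lemma 5.6.** *For a state of radius $r$ and mass $N$, and for $L\ge2$, there is a random variable $S\in[0,CLr]$ such that*
$$\mathbf P[\mathrm{Arm}(R)]\le\mathbf E\,p\Big(\frac{R-CLr}{S}\Big),\qquad N_0\,\mathbf ES\le N+Cr(\varepsilon L+L^{-1}).$$

*Proof.* Run the barrier until it finishes or reaches $\{|z|=Lr\}$. If it finishes, put $S=0$. Otherwise let $4S$ be the length of the new source, recenter, and lower the boundary values to the standard ones. The first inequality follows from (5.1) and monotonicity.

Before the lowering, the new source has value $-\lambda$ except on a part inherited from $I$, of length at most $2r$. Values above $\lambda-\varepsilon$ occupy length at most $CLr$. The mass at the stopping time is therefore at least
$$N_0S-Cr\mathbf 1_{\{S>0\}}-C\varepsilon Lr.$$
Take expectations and use Lemma 5.4. ∎

### 5.3. A Strict Gain

We now use $a>0$. The idea is to lead both ends of the barrier through a rectangle that has no negative crossing, and then to seal the rectangle off with another level line. The resulting state has positive mass, but no negative path reaches it from the original source.

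**Proposition 5.7.** *Suppose $a>0$. There are constants $c>0$, $C<\infty$ and $q_0>1$ such that the following holds for all small $\varepsilon$. From any standard state of size one, we can explore to a random state with radius $r$, mass $N$ and law $\mathbf P^{\rm new}$. There is an event $\mathcal A$ such that, for $R\ge C$,*
$$\mathbf P[\mathrm{Arm}(R)]\le\mathbf E\big[\mathbf 1_{\mathcal A}\,\mathbf P^{\rm new}[\mathrm{Arm}(R-Cr)]\big],$$
$$\mathbf E[N\mathbf 1_{\mathcal A}]\le N_0-c,\qquad\mathbf P[\mathcal A]\le1-c,\qquad\mathbf Er^{q_0}\le C.$$

*Proof.* *Step 1: choosing a direction.* Identify $\mathbf H$ conformally with the square $(-1,1)^2$, with coordinates $(z_1,z_2)$. Do this so that $[0,1]$, $[1,\infty)$, $(-\infty,-1]$ and $[-1,0]$ are the bottom, right, top and left sides. The map $z\mapsto-\bar z$ becomes reflection in a diagonal.

Let $A$ and $J$ be closed intervals in the interiors of the bottom and top sides. Let $u_*$ equal $-\lambda$ on $A$, $-\lambda-2a$ on $J$, and $\lambda$ elsewhere.

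For these data, the level line of height $0$ between the ends of $A$ has two force points $V^1,V^2$, at the near and far ends of $J$. Their weights are $-2\vartheta$ and $2\vartheta$, where $\vartheta=1+a/\lambda>1$. Send the target to infinity, let $W$ be the driving function, and put $Y=(W-V^1)/(W-V^2)$. By Itô's formula, $Y^\vartheta$ is a bounded martingale. It tends to $1$ if the curve stays away from $J$, so that event has probability at most $Y_0^\vartheta$.

As $A$ and $J$ exhaust their sides, $Y_0\to\frac12$. We can therefore fix $A$, $J$ and $c_0>0$ so that the curve reaches $J$ with probability at least $\frac12+5c_0$.

This curve avoids the left and right sides, as does the level line started from the other end of $A$. Fix $\delta>0$ so that each of them stays in $\{|z_1|<1-4\delta\}$ with probability at least $1-c_0$. All these choices depend only on $a$.

Let $E$ be the vertical crossing of $\{|z_1|\le1-3\delta,\ |z_2|\le1-2\delta\}$, and let $E'$ be its diagonal reflection. In the original units, $u_*$ is $v=u_*+a$. Its reflection $v'$ satisfies $v+v'\ge0$. By Proposition 4.1(b) and (c),
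$$\mathbf P_{U,v}[E]+\mathbf P_{U,v'}[E']\le\mathbf P_{U,v}[E]+\mathbf P_{U,-v}[E']\le1.$$
Reflecting the chart if necessary, we may assume that
$$\mathbf P_{U,v}[E]\le\tfrac12.\tag{5.2}$$

*Step 2: moving the source to $A$.* Write $A=[x_1,x_2]\subset(0,1)$. Explore $\eta$ from $-2$ for a short capacity time $t_0$. Stop early if the mass deviates by $t_0$ from the linear function of time that runs from $N_0$ to $(2\lambda-\varepsilon)(2-x_1)$. Then do the same from the other end, aiming at $(2\lambda-\varepsilon)(x_2-x_1)$.

An early stop ends the whole exploration. Since the mass is a Brownian motion, both runs are completed with probability at least $c(t_0)>0$.

During each run, the source has length $N/(2\lambda-\varepsilon)+O(\varepsilon)$, and its passive end moves by $O(t_0)$. So the driving functions are nearly linear, and the hull is bounded and lies within $O(\sqrt{t_0})$ of $\mathbf R$.

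If both runs are completed, make an affine adjustment of the chart close to the identity. The new source is then $A$, and the boundary value on $[-\frac32,\frac32]\setminus A$ is $\lambda$.

As $t_0,\varepsilon\to0$, the new chart approaches the old one on compact sets. The law of the centered field near the support of $E$ also approaches the old law in total variation. We fix $t_0$ small, and use the new chart from now on. The event $E$ is unchanged.

*Step 3: passing through the rectangle.* Continue both ends of $\eta$ until they reach $\{z_2=1-\delta/2\}$ or $\{|z_1|=1-4\delta\}$. Let $G_0$ be the event that both reach the first line without meeting. If $G_0$ fails, the exploration ends.

Let $\mathbf P_0$ be the law with boundary values $u_0=-\lambda$ on $A$ and $u_0=\lambda$ elsewhere. On the region
$$T=\{|z_1|<1-3\delta,\ z_2<1-\delta/4\},$$
the actual law of the field is within $O(\varepsilon)$ of $\mathbf P_0$ in total variation. This is because the two sets of boundary values agree along the bottom side.

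Let $\mathbf P'$ be $\mathbf P_0$ shifted by $\chi\cdot(u_*-u_0)$. Here the boundary data are extended harmonically, and $\chi$ is a smooth cutoff that vanishes near $J$ and equals one on $\{z_2\le1-\delta/8\}$. The shift has finite Dirichlet energy, so $d\mathbf P'/d\mathbf P_0\in L^2$.

Below the cutoff, $\mathbf P'$ is the law with data $u_*$. If $\eta$ rises above $1-\delta/2$, then by (L2) both of its ends reach that height without meeting. So Step 1 and (L3) give $\mathbf P'[G_0]\ge\frac12+3c_0$. By (5.2) and Step 2, $\mathbf E'k_E\le\frac12+c_0$. Therefore
$$\mathbf E'[\mathbf 1_{G_0}(1-k_E)]\ge2c_0.\tag{5.3}$$

*Step 4: sealing the rectangle.* On $G_0$, draw the level line $\eta'$ of height $-\lambda$ from the left tip to the right tip. It has value $-2\lambda$ on the side facing the source and $0$ on the other side. It does not touch the boundary outside the source. We take $\eta'$ as the new source, and write $\ell$ for its length in the new half-plane chart.

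Let $G\subset G_0$ be the event that $\eta'$ stays in the band $T\cap\{z_2>1-3\delta/4\}$. Let $\mathcal H$ be generated by the two explored parts of $\eta$ and by the field in $\{z_2<1-\delta\}$. Set
$$Z=\mathbf E_0[(\ell\wedge1)\mathbf 1_G\mid\mathcal H].$$

We claim that $Z>0$ a.s. on $G_0$. Inside the band, take a subdomain bounded by two crosscuts that agrees with the slit domain near both tips. Give the crosscuts boundary values that the level line of height $-\lambda$ cannot touch. In this subdomain the level line stays a positive distance from the crosscuts. The claim follows from (L3).

The laws of $Z$ under $\mathbf P_0$ and $\mathbf P'$ depend only on $a$. Choose $z_0>0$ with $\mathbf P'[G_0,\ Z<z_0]\le c_0$. By (5.3) and the Cauchy–Schwarz inequality, $\mathbf E_0[(1-k_E)\mathbf 1_{\{Z\ge z_0\}}]\ge c$. Since $k_E$ is $\mathcal H$-measurable,
$$\mathbf E_0[(\ell\wedge1)\mathbf 1_G(1-k_E)]\ge c\,z_0.$$

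The integrand depends only on the field in $T$. So half this bound holds for the actual law when $\varepsilon$ is small. Including the probability of Step 2, we obtain
$$\mathbf E[(\ell\wedge1)\mathbf 1_{G\setminus E}]\ge c,\tag{5.4}$$
uniformly in $U$, in the chart and in small $\varepsilon$.

*Step 5: conclusion.* Let $\mathcal A^c$ be the event that $G$ occurs and that $E$ is not realized by any continuum contained in the complement of the final domain. Then $\mathcal A^c\supset G\setminus E$, so $\mathbf P[\mathcal A]\le1-c$.

Suppose that $G$ and $\mathrm{Arm}(R)$ both occur, with $R\ge C$. By Lemma 5.3, a continuum runs between the two explored parts of $\eta$, from near $A$ up to height $1-\delta$. It lies behind $\eta'$ and contains a crossing that realizes $E$. Thus $\mathrm{Arm}(R)\subset\mathcal A$.

On $G_0$, a continuum going from the previous source to a distant point must also pass through, or start near, $\eta'$. The first assertion now follows from (5.1) and the Markov property.

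Values above $\lambda-\varepsilon$ occupy bounded length throughout, so $N_t\ge-C\varepsilon$. By Fatou's lemma, $\mathbf EN\le N_0$. On $G$ we have $N\ge c\ell-C\varepsilon$. So (5.4) gives $\mathbf E[N\mathbf 1_{\mathcal A}]\le N_0-c$ for small $\varepsilon$.

It remains to bound $r$. Only $\eta'$ can be unbounded. While it is drawn, the interval corresponding to its hull and the previous source carries values at most $0$. The length of this interval is at least a constant times the diameter of the hull. Hence, in capacity time, $\widetilde N_t=N_t+1$ satisfies
$$\widetilde N_t\ge c\,(1+\operatorname{diam}(\text{hull}))\ge c\sqrt t.$$
For $1<q<2$ and bounded stopping times $\tau$, Itô's formula gives
$$\mathbf E\widetilde N_\tau^q\le C+C(q-1)\,\mathbf E\int_0^\tau\widetilde N_t^{q-2}dt\le C+C'(q-1)\,\mathbf E\tau^{q/2}\le C+C''(q-1)\,\mathbf E\widetilde N_\tau^q.$$
Take $q=q_0$ close to $1$ and absorb the last term. This gives $\mathbf Er^{q_0}\le C$. ∎

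### 5.4. Proof of Theorem 5.1

By Lemma 5.2, the infimum $b$ of the repelling values is less than $+\infty$. By Lemma 5.5, it suffices to show that $b\le\lambda$. Suppose instead that $b=\lambda+a$ with $a>0$. Lemma 5.5 shows that $b$ is itself repelling.

Apply Lemma 5.6 to the state produced by Proposition 5.7, choosing first $L$ large and then $\varepsilon$ small. For every standard state of size one and all large $R$,
$$\mathbf P[\mathrm{Arm}(R)]\le\mathbf E\Big[\mathbf 1_{\mathcal A}\,p\Big(\frac{R-Cr}{S}\Big)\Big],\qquad\mathbf E[S\mathbf 1_{\mathcal A}]\le1-c,\qquad S\le Cr.$$
Since $\mathbf Er^{q_0}\le C$, Hölder's inequality gives $q\in(1,q_0)$ and $c_1>0$ such that $\mathbf E[S^q\mathbf 1_{\mathcal A}]$ and $\mathbf P[\mathcal A]$ are both at most $1-2c_1$.

For $\zeta>0$, put
$$K=1\vee\sup_{R>0}\frac{p(R)}{R^{-q}+\zeta}<\infty.$$
Split the expectation according to whether $Cr\le\kappa R$, for a small constant $\kappa$. For $R$ larger than a constant we get
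$$p(R)\le(1-c_1)K(R^{-q}+\zeta)+CR^{-q_0}.$$
Hence $K$ is bounded independently of $\zeta$. Letting $\zeta\to0$ gives $p(R)\le CR^{-q}$.

Now take the constant boundary value $b-\varepsilon$ in the original units. Cover the unit circle by $O(1/s)$ arcs of length $s$. For each arc, lower the boundary value on the doubled arc so as to obtain a standard state.

By monotonicity, continua of diameter at least $d$ accumulate on a given arc with probability at most $p(cd/s)$. The sum over the arcs is $O(s^{q-1})$, which tends to zero. So $b-\varepsilon$ is repelling, contradicting the choice of $b$. ∎

## 6. Completing the Proof

Let $h_n$ be the field of Theorem 1.1. Given any subsequence, pass to a further one along which Section 4 applies. Arrange also that $h_n$, its positive and negative paths, and the set $\gamma^n$ converge jointly. Call the limits of the field and of this set $h$ and $\Gamma$. Let $\eta$ be the level line of $h$ of height $0$ from $x$ to $y$. It is an SLE(4).

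### 6.1. The Trace

**Lemma 6.1.** *Almost surely $\Gamma\subset\eta\cup\partial D$. Moreover, let $Z$ be a joint limit of functions of $\gamma^n$. Given $(\eta,Z)$, the mean of $h$ is $\lambda$ on the left of $\eta$ and $-\lambda$ on its right.*

*Proof.* Suppose $z\in\Gamma$ lies in the component $\Omega$ on the left of $\eta$. The negative sites along $\gamma^n$ form a path from near $z$ to near $x$. So there are continua in $\Omega$ from $z$ to points arbitrarily close to $\partial\Omega$. But given $\eta$, the law in $\Omega$ is $\mathbf P_{\Omega,\lambda}$ by Proposition 4.1(e). This contradicts Theorem 5.1. For the right component, use $-h$.

Let $O\Subset D$ be the interior of a finite union of dyadic squares. On the event that $\gamma^n$ stays away from $O$, it is determined by the heights outside $O_n$. Similarly, on the event $\{\eta\cap\overline O=\emptyset\}$, the curve $\eta$ is determined by $h$ outside $O$, and $\Gamma$ avoids $\overline O$.

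By Corollary 3.3(c), on this last event the zero-boundary part of $h$ in $O$ is still a GFF given $(\eta,Z)$. Let $O$ increase to $D\setminus\eta$. ∎

### 6.2. The Driving Function

Choose conformal maps $\varphi_n:\widehat D_n\to\mathbf H$ sending the ends of $\gamma^n$ to $0$ and $\infty$. By Radó's theorem, we can arrange that their inverses converge uniformly to the inverse of a map $\varphi:D\to\mathbf H$. Let $W^n$ and $W$ be the driving functions of $\varphi_n(\gamma^n)$ and $\varphi(\eta)$.

It remains to exclude backtracking along $\eta$ and excursions along $\partial D$. Either would expose a side of the contour with the wrong sign.

**Lemma 6.2.** *Let $\tau_n$ be stopping times for $\gamma^n$, measured in capacity, such that $\tau_n$ and $\sup_{t\le\tau_n}|W_t^n|$ are bounded by a constant. In any joint limit in which $(\tau_n,W^n_{\tau_n})\to(\sigma,W')$, we have $W'=W_\sigma$ almost surely.*

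*Proof.* We may assume that $\gamma^n[0,\tau_n]$ converges to a set $K$. This set is connected, contains $x$, stays away from $y$, and lies in $\eta\cup\partial D$. So $K\cap D$ is an initial segment of $\eta$. By Carathéodory convergence, this segment is $\eta(0,\sigma]$. The maps $g_n$ uniformizing the slit domains converge to the corresponding map $g$.

Suppose that, for some $x_0\in\mathbf R$ and $\kappa>0$, the event
$$B=\{W_\sigma<x_0-\kappa,\ W'>x_0+\kappa\}$$
has positive probability. It is determined by $Z=(K,W')$.

For small $v>0$, put $w_n=g_n^{-1}(x_0+iv)$ and $w=g^{-1}(x_0+iv)$. Let $\xi_w$ be a smooth probability density centered at $w$, with a sufficiently small radius depending only on $v$.

Reveal the heights adjacent to $\gamma^n[0,\tau_n]$. By the Beurling estimate for Brownian motion, there is $d>0$ such that $g_n$ maps the component of $w_n$ in the slit ball $B(w_n,2d)$ into $B(x_0,\kappa/2)$. When $W^n_{\tau_n}>x_0+\kappa$, every revealed or boundary site adjacent to this component lies to the left of the tip. It is therefore positive.

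Apply Lemma 3.4 to $-h_n$, and pass to the limit, approximating events by continuous functions of $Z$. With $B_r=B\cap\{\operatorname{dist}(w,K\cup\partial D)<r\}$, we obtain
$$\mathbf E[\mathbf 1_{B_r}\langle h,\xi_w\rangle]\ge-Cr^\alpha,$$
uniformly in small $v$.

On $B$, as $v\to0$, the point $w$ approaches the right side of $\eta[0,\sigma)$ or the negative boundary arc. The rest of $\eta$ avoids the limit point. By Lemma 6.1, the left side of the last inequality therefore tends to $-\lambda\mathbf P[B]$. Letting $r\to0$ gives a contradiction.

Hence $W'\le W_\sigma$. The reverse inequality follows by symmetry. ∎

*Proof of Theorem 1.1.* Fix $T,\delta,\delta'>0$. Let $\tau_n^0=0$. Let $\tau_n^{j+1}$ be the first step after $\tau_n^j$ at which $W^n$ has moved by $\delta$, or the capacity has grown by $\delta'$, or the capacity has reached $T$. A single lattice step changes these quantities by $o(1)$, so Lemma 6.2 applies for each fixed $j$.

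In a joint Skorokhod coupling, $(\tau_n^j,W^n_{\tau_n^j})\to(\sigma_j,W_{\sigma_j})$ for every $j$. Since $W$ is continuous, $\sigma_j=T$ for all large $j$. Therefore
$$\limsup_n\,\sup_{t\le T}|W_t^n-W_t|\le\delta+\sup_{\substack{s,t\le T\\|s-t|\le\delta'}}|W_s-W_t|.$$
As $\delta$ and $\delta'$ are arbitrary, $W^n$ converges in law to the driving function of SLE(4). This limit does not depend on the subsequence.

The reversal of $\gamma^n$ is the contour of $-h_n$ from $y$ to $x$, so the same conclusion holds for it. By (L4), $\varphi_n(\gamma^n)$ converges to SLE(4) in the uniform topology. Since $\varphi_n^{-1}$ converges uniformly, so does $\gamma^n$. Undoing the rescaling of the heights gives $\lambda=\sqrt{\pi/(8\bar a)}$. ∎

## References

[ACDS18] S. Andres, A. Chiarini, J.-D. Deuschel, M. Slowik. Quenched invariance principle for random walks with time-dependent ergodic degenerate weights. *Ann. Probab.* 46 (2018).

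[AG91] M. Aizenman, G. Grimmett. Strict monotonicity for critical points in percolation and ferromagnetic models. *J. Stat. Phys.* 63 (1991).

[ASW19] J. Aru, A. Sepúlveda, W. Werner. On bounded-type thin local sets of the two-dimensional Gaussian free field. *J. Inst. Math. Jussieu* 18 (2019).

[BL76] H. Brascamp, E. Lieb. On extensions of the Brunn–Minkowski and Prékopa–Leindler theorems. *J. Funct. Anal.* 22 (1976).

[BR18] M. Biskup, P.-F. Rodriguez. Limit theory for random walks in degenerate time-dependent random environments. *J. Funct. Anal.* 274 (2018).

[DD05] T. Delmotte, J.-D. Deuschel. On estimating the derivatives of symmetric diffusions in stationary random environment, with applications to $\nabla\phi$ interface model. *Probab. Theory Related Fields* 133 (2005).

[DGI00] J.-D. Deuschel, G. Giacomin, D. Ioffe. Large deviations and concentration properties for $\nabla\phi$ interface models. *Probab. Theory Related Fields* 117 (2000).

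[DL18] J. Ding, L. Li. Chemical distances for percolation of planar Gaussian free fields and critical random walk loop soups. *Comm. Math. Phys.* 360 (2018).

[FS97] T. Funaki, H. Spohn. Motion by mean curvature from the Ginzburg–Landau $\nabla\phi$ interface model. *Comm. Math. Phys.* 185 (1997).

[FX26] X. Fang, Y. Xu. Tightness of bulk crossing heights for the planar discrete Gaussian free field. arXiv:2611.20051.

[GM21] E. Gwynne, J. Miller. Existence and uniqueness of the Liouville quantum gravity metric for $\gamma\in(0,2)$. *Invent. Math.* 223 (2021).

[GOS01] G. Giacomin, S. Olla, H. Spohn. Equilibrium fluctuations for $\nabla\phi$ interface model. *Ann. Probab.* 29 (2001).

[M10] J. Miller. Universality for SLE(4). arXiv:1010.1356.

[M11] J. Miller. Fluctuations for the Ginzburg–Landau $\nabla\phi$ interface model on a bounded domain. *Comm. Math. Phys.* 308 (2011).

[MS16] J. Miller, S. Sheffield. Imaginary geometry I: interacting SLEs. *Probab. Theory Related Fields* 164 (2016).

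[NS97] A. Naddaf, T. Spencer. On homogenization and scaling limit of some gradient perturbations of a massless free field. *Comm. Math. Phys.* 183 (1997).

[O26] OpenAI. Uniform real Lipschitz surfaces on the triangular lattice. Preprint, github.com/openai/math (2026).

[ShS12] S. Sheffield, N. Sun. Strong path convergence from Loewner driving function convergence. *Ann. Probab.* 40 (2012).

[SS09] O. Schramm, S. Sheffield. Contour lines of the two-dimensional discrete Gaussian free field. *Acta Math.* 202 (2009).

[SS13] O. Schramm, S. Sheffield. A contour line of the continuum Gaussian free field. *Probab. Theory Related Fields* 157 (2013).

[WW17] M. Wang, H. Wu. Level lines of Gaussian free field I: zero-boundary GFF. *Stochastic Process. Appl.* 127 (2017).
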